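\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[The complexity of the Hopf and co-Hopf properties]{For finitely presented groups the Hopf property is $\Pi^0_2$-complete and the co-Hopf property is $\Pi^0_3$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{quest}[thm]{Question}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\ncl}[1]{\langle\langle #1\rangle\rangle}

\begin{document}

\begin{abstract}
We determine exactly how hard it is to recognize the Hopf and co-Hopf properties from a finite presentation. The set of finite presentations of Hopfian groups is $\Pi^0_2$-complete. The set of finite presentations of co-Hopfian groups is $\Pi^0_3$-complete, and the hardness is already witnessed by complete Hopfian quotients of the modular group. We also show that being a complete group is $\Pi^0_2$-complete, and that having a finite, or a finitely generated, outer automorphism group is $\Sigma^0_3$-complete.
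\end{abstract}

\maketitle

\section{Introduction}

By the Adian--Rabin theorem, most familiar properties of a group cannot be recognized algorithmically from a finite presentation. A finer problem, surveyed by Miller~\cite{Mi}, is to locate each such property in the arithmetical hierarchy. Boone and Rogers~\cite{BR} showed that having solvable word problem is $\Sigma^0_3$-complete, and Lempp~\cite{Le} showed that being torsion-free is $\Pi^0_2$-complete. Further results of this kind are due to Chiodo~\cite{Ch} and to Andrews and Ho~\cite{AH}. Many more properties have been classified for \emph{recursive} presentations~\cite{BCR}, where infinitely many relators are available for coding.

This paper treats properties that are defined by endomorphisms. A group is \emph{Hopfian} if its surjective endomorphisms are injective, and \emph{co-Hopfian} if its injective endomorphisms are surjective. It is \emph{complete} if its center and its outer automorphism group are trivial. Collins~\cite{Co} proved in 1969 that the Hopf property is undecidable. Benli and Kaya~\cite{BK} gave bounds for the descriptive complexity of the Hopf and co-Hopf properties in the space of marked groups. As far as we know, the exact complexity of neither property was known for finite presentations.

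We fix some terminology before stating the results.

\begin{conv}
Let $W_0,W_1,\dots$ be the standard list of the recursively enumerable (r.e.) subsets of $\mathbb N$. Completeness of a set refers to many-one reductions. The set $\{e: W_e=\mathbb N\}$ is $\Pi^0_2$-complete, and $\{e: W_e\text{ is cofinite}\}$ is $\Sigma^0_3$-complete~\cite{So}.

A \emph{recursive presentation} has countably many generators and an r.e.\ set of relators. We write $K(i)$ for the group with generators $x_1,x_2,\dots$ whose relators are the words coded by $W_i$, and we call $i$ an \emph{index} for it.
\end{conv}

\begin{theor}[The Hopf Property]\label{A}
The set of finite presentations of Hopfian groups is $\Pi^0_2$-complete.
\end{theor}

\begin{theor}[The co-Hopf Property]\label{B}
The set of finite presentations of co-Hopfian groups is $\Pi^0_3$-complete. More precisely, there is an algorithm that, given $e$, produces a finite presentation of a group $G$ such that:
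\begin{enumerate}
\item $G$ is a complete Hopfian quotient of the modular group $\langle a,b\mid a^2,b^3\rangle$;
\item $G$ is co-Hopfian if and only if $W_e$ is not cofinite.
\end{enumerate}
\end{theor}

\begin{theor}[Outer Automorphisms]\label{C}
The set of finite presentations of complete groups is $\Pi^0_2$-complete. The set of finite presentations of groups $G$ with $\Out(G)$ finite is $\Sigma^0_3$-complete, and the same holds with ``finite'' replaced by ``finitely generated''.
\end{theor}

Thus the two dual properties lie on different levels. An oracle for $\emptyset''$ decides the Hopf property, but an oracle for the halting problem $\emptyset'$ does not. Even $\emptyset''$ does not decide the co-Hopf property. The upper bounds are elementary.

\begin{lem}\label{upper}
Each set in Theorems~\ref{A}, \ref{B} and \ref{C} belongs to the stated class.
\end{lem}

\begin{proof}
Given a finite presentation, let $\phi$ range over the maps from generators to words. The statements that $\phi$ defines an endomorphism, a surjective endomorphism, an automorphism or an inner automorphism are all $\Sigma^0_1$. So are the statements that a word is trivial and that it is central.

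The Hopf property says that every $\phi$ defining a surjective endomorphism defines an automorphism, which is $\Pi^0_2$. Completeness says that every central word is trivial and every automorphism is inner, which is also $\Pi^0_2$. Injectivity of $\phi$ is the $\Pi^0_2$ statement $\forall w\,(\phi(w)=1\to w=1)$, so the co-Hopf property is $\Pi^0_3$. Finally, $\Out(G)$ is finite (finitely generated) if and only if there is a finite list of automorphisms such that every automorphism agrees, up to an inner one, with a member (a product of members) of the list. This is $\Sigma^0_3$.
\end{proof}

For a property such as torsion-freeness, one obtains a lower bound by coding into a recursive presentation and then applying a Higman embedding that preserves the property. Endomorphisms do not behave well under this procedure. Those of the coded group need not extend to the finitely presented group, and the latter may acquire new ones. We must therefore both remove the unwanted endomorphisms and create the wanted ones.

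To remove endomorphisms we use torsion. Miller and Schupp~\cite{MS} embedded every countable group in a complete Hopfian quotient of a free product of two finite cyclic groups; Bridson and Short~\cite{BS} gave a construction that introduces no new torsion. We need a version of the Miller--Schupp embedding $H\le G$ in which \emph{every} non-inner endomorphism of $G$ has its image in a conjugate of $H$, whatever torsion $H$ has. We obtain it by adding a relator $(ab)^q$ and adapting to free products the ``barbell'' argument with which Kapovich and Schupp~\cite{KS} analyzed pairs of torsion elements in quotients of the modular group.

To create injective endomorphisms we use Kleene's recursion theorem, which lets $H$ contain an infinite sequence of quotients of $G$ itself. To create surjective endomorphisms we use the idea behind the non-Hopfian amalgams of Higman~\cite{Hi} and Meier~\cite{Me}, in which the amalgamated subgroup is conjugate to a proper subgroup of itself. For amalgams of our rigid groups this turns out to be the only way in which the Hopf property can fail.

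\begin{theor}[A Criterion for the Hopf Property]\label{D}
Given a finite presentation of a group $H$ and finitely many words generating a subgroup $C\ne1$, one can compute a finite presentation of a group $D(H,C)$ that is Hopfian if and only if there is no $h\in H$ with $h^{-1}Ch\subsetneq C$.
\end{theor}

Torsion is essential to all of our arguments, so the following remains open.

\begin{quest}
Do Theorems~\ref{A} and~\ref{B} remain true within the class of torsion-free groups?
\end{quest}

\section{Higman embeddings that control torsion}

\begin{defn}
A pair $(x,y)$ of nontrivial elements of a group is \emph{triangular} if $x$, $y$ and $xy$ have finite order. A subgroup $V\le\Gamma$ \emph{controls torsion} in $\Gamma$ if:
\begin{enumerate}
\item[(T1)] every element of finite order in $\Gamma$ is conjugate into $V$;
\item[(T2)] every triangular pair in $\Gamma$ is conjugate to a pair in $V$;
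\item[(T3)] if $v\in V$ is nontrivial of finite order, $g\in\Gamma$ and $g^{-1}vg\in V$, then $g\in V$.
\end{enumerate}
\end{defn}

If $U$ controls torsion in $V$ and $V$ controls torsion in $\Gamma$, then $U$ controls torsion in $\Gamma$.

We use Serre's lemma~\cite[I.6.5]{Se}: if a group acts on a tree without inversions and each of $x$, $y$, $xy$ fixes a vertex, then $x$ and $y$ fix a common vertex.

\begin{lem}\label{tree}
Let $\Gamma$ be the fundamental group of a graph of groups with torsion-free edge groups. Then every element of finite order, and every triangular pair, is conjugate into a vertex group. If the vertex groups other than $V$ are torsion-free, then $V$ controls torsion in $\Gamma$.
\end{lem}

\begin{proof}
A nontrivial element of finite order fixes a vertex of the Bass--Serre tree and fixes no edge, so it fixes exactly one vertex. Together with Serre's lemma this gives the first assertion, and also (T1) and (T2). In (T3), the element $v$ fixes both the vertex $o$ stabilized by $V$ and the vertex $go$. Hence $go=o$ and $g\in V$.
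\end{proof}

We quote the following case of Chiodo's effective, torsion-preserving form of Higman's embedding theorem.

\begin{thm}[{\cite[Theorem 2.2]{Ch}}]\label{chiodo}
There is an algorithm that, given a recursive presentation of a torsion-free group $E$, produces a finite presentation of a torsion-free group together with an explicit embedding of $E$ in it.
\end{thm}

\begin{prop}\label{higman}
There is an algorithm that, given an index for a group $K$, produces a finite presentation of a group $H$, an explicit embedding $K\le H$, and finitely many words generating a subgroup $L\le H$, such that:
\begin{enumerate}
\item $L$ is torsion-free and has trivial center;
\item $K$ and $L$ generate their direct product $K\times L$;
\item $K\times L$ controls torsion in $H$.
\end{enumerate}
\end{prop}

\begin{proof}
We keep track of torsion through two classical constructions \cite[IV.3 and IV.7]{LS}. Put $x_0=1$ and let
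\[
K_1=\langle\, K*F(y,z),\ t\mid t^{-1}(z^{-i}yz^i)t=x_i\,y^{-i}zy^i\quad(i\ge0)\,\rangle .
\]
This is the Higman--Neumann--Neumann embedding. The associated subgroups are free, and $K_1$ is generated by $y$ and $t$. By two applications of Lemma~\ref{tree}, $K$ controls torsion in $K_1$. Write $K_1=F/N$, where $F$ is free of rank two and $N$ is r.e., uniformly in the index.

Next we apply Higman's rope trick. The HNN extension
\[
E=\langle F,p\mid p^{-1}np=n\quad (n\in N)\rangle
\]
is torsion-free and recursively presented. Embed it in a finitely presented torsion-free group $L_0$ by Theorem~\ref{chiodo}, and put $L=L_0*\mathbb Z$. Then (1) holds. The subgroup $A=\langle F,p^{-1}Fp\rangle$ of $L$ is the amalgam $F*_NF$. Hence there is a homomorphism $\delta:A\to K_1$ that is the quotient map on $F$ and is trivial on $p^{-1}Fp$. Set
\[
H=\langle\, K_1\times L,\ s\mid s^{-1}(1,d)s=(\delta(d),d)\quad(d\in A)\,\rangle .
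\]

Consider the following finitely many relations: those of $L$, those saying that the generators of $K_1$ commute with the generators of $L$, and the displayed relations for the four generators of $A$. They present $H$. Indeed, let $n\in N$ and let $\bar n$ be the corresponding word in the generators of $K_1$. The listed relations imply
\[
s^{-1}ns=\bar n\,n,\qquad s^{-1}(p^{-1}np)s=p^{-1}np,\qquad n=p^{-1}np ,
\]
and so they imply $\bar n=1$.

Both associated subgroups of $H$ are isomorphic to the torsion-free group $A$. By Lemma~\ref{tree}, $K_1\times L$ controls torsion in $H$. Since $L$ is torsion-free, all torsion of $K_1\times L$ lies in $K_1$, and so $K\times L$ controls torsion in $K_1\times L$.
\end{proof}

\section{Rigid hulls}

\begin{conv}\label{conv}
Let $H$ be given by a finite presentation with generators $h_1,\dots,h_k$, and put $h_0=1$. Let
\[
P=H*\langle a\mid a^2\rangle*\langle b\mid b^3\rangle .
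\]
Words in $P$ are written in free product normal form, and $|w|$ is the number of syllables of $w$. Put
\[
M=250(k+2),\qquad J=(k+2)M,\qquad \ell=4J+5 .
\]
A prime $q$ is \emph{admissible} if $q\ge50\ell$. For such $q$ and for $0\le i\le k$, define
\[
w_i=\prod_{j=(i+1)M+1}^{(i+2)M}(ab)^j\,ab^{-1},\qquad r_i=w_ih_i^{-1},\qquad r_*=(ab)^q ,
\]
where the factors of $w_i$ are taken in increasing order of $j$. The \emph{hull} of $H$ is
\[
G(H,q)=P/\ncl{r_*,r_0,\dots,r_k}.
\]
By a \emph{relator} we mean one of the cyclic words $r_*^{\pm1},r_0^{\pm1},\dots,r_k^{\pm1}$.
\end{conv}

A finite presentation of the hull is computable from $q$ and the presentation of $H$. The hull is generated by $a$ and $b$. Some of the $h_i$ may be trivial in $H$; the arguments below apply in either case. Since $2q\ge100\ell$ and $|r_i|>2M^2=500J$, every relator $r$ satisfies
\[
|r|\ge100\ell .
\]

\begin{lem}\label{unique}
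A word of length $\ell$ occurs in at most one relator, and in at most one position, apart from the rotational symmetry of $r_*^{\pm1}$.
\end{lem}

\begin{proof}
Record the signs of the exponents of the syllables $b^{\pm1}$. The cyclic sign sequence of $r_i$ consists of runs of $j$ plus signs, where $2\le j\le J$, separated by single minus signs. Each value of $j$ is used at most once among $r_0,\dots,r_k$. For $r_i^{-1}$ the order is reversed and the signs are interchanged. The sign sequence of $r_*$ is all plus, and that of $r_*^{-1}$ is all minus.

A subword of length $\ell$ of a relator has at most one syllable from $H$, so it contains at least $2J+2$ signs. If the relator is $r_i^{\pm1}$, then these signs include a whole run together with both of its separators. This pattern determines the relator and the position. If the relator is $r_*^{\pm1}$, then the signs are constant, which is impossible in the other relators.
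\end{proof}

Deleting the first and last syllables of a piece, in the sense of \cite[V.9]{LS}, leaves a common subword of two relators in essentially different positions. So pieces have length at most $\ell+1$, and the symmetrized set of relators satisfies $C'(1/50)$ over $P$. Small cancellation theory over free products \cite[Theorem V.9.3 and Corollary V.9.4]{LS} now gives the following.
\begin{itemize}
\item[(G)] The three factors of $P$ embed in $G=G(H,q)$. Every nontrivial element of $P$ that is trivial in $G$ contains a subword $s$ of some relator $r$ with $|s|>\frac9{10}|r|$.
\end{itemize}

\begin{lem}\label{period}
Let $r$ be a relator and let $z\in P$ be cyclically reduced, with $2\le|z|\le|r|/2$. Suppose that a power of $z$ contains a subword $s$ of $r$ with $|s|>\frac9{10}|r|$. Then $z$ is a cyclic permutation of a nonzero power of $ab$.
\end{lem}

\begin{proof}
Since $|z|+\ell<|s|$, the first $\ell$ syllables of $s$ occur again in $s$, shifted by $|z|$ places. By Lemma~\ref{unique}, $r=r_*^{\pm1}$ and $|z|$ is even. The first $|z|$ syllables of $s$ form a cyclic permutation of $z$.
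\end{proof}

\begin{lem}\label{torsion}
The element $ab$ has order $q$ in $G$. Every element of finite order in $G$ is conjugate into $H$, $\langle a\rangle$, $\langle b\rangle$ or $\langle ab\rangle$.
\end{lem}

\begin{proof}
We have $ab\ne1$ by (G), and $q$ is prime. Given a conjugacy class of elements of finite order, let $z\in P$ be a shortest representative, and suppose that $|z|\ge2$. Then $z$ is cyclically reduced. By (G), a power of $z$ contains a subword $s$ of a relator $r$ with $|s|>\frac9{10}|r|$. If $|z|>|r|/2$, then a cyclic permutation of $z$ contains more than half of $r$ and can be shortened. So $|z|\le|r|/2$, and Lemma~\ref{period} applies.
\end{proof}

The next lemma is a free product analogue of the Subgroup Theorem of~\cite{KS}. The words read around a barbell whose bar is labelled $u$ are replaced here by the powers of $xuyu^{-1}$.

\begin{lem}\label{barbell}
Let $X$ and $Y$ be factors of $P$, and let $1\ne x\in X$, $1\ne y\in Y$ and $g\in G$. Suppose that $x\cdot gyg^{-1}$ has finite order in $G$. Then one of the following holds:
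\begin{enumerate}
\item $X=Y$ and $g\in X$;
\item $\{X,Y\}=\{\langle a\rangle,\langle b\rangle\}$ and $g\in XY$;
\item $X=Y=\langle b\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u\in P$ be a shortest word representing an element of the double coset $XgY\subseteq G$. Then $u$ neither begins with a syllable from $X$ nor ends with a syllable from $Y$, and $u$ does not contain more than half of a relator. Replacing $x$ and $y$ by conjugates within $X$ and $Y$, we may assume that $z=xuyu^{-1}$ has finite order in $G$.

If $u=1$ and $X=Y$, then (1) holds. Otherwise $z$ is cyclically reduced of length $2|u|+2$. By (G), a power of $z$ contains a subword $s$ of a relator $r$ with $|s|>\frac9{10}|r|$. Call the displayed syllables $x$ and $y$ in this power its \emph{centers}.

Suppose that $|u|\ge\ell$. If some center $m$ has at least $\ell$ syllables of $s$ on each side, then $s$ contains a word $vmv^{-1}$ with $|v|=\ell$. Then $v$ occurs in both $r$ and $r^{-1}$, contrary to Lemma~\ref{unique}. So deleting the first $\ell$ and the last $\ell$ syllables of $s$ leaves a word without centers, that is, a subword of $u^{\pm1}$. Its length exceeds $\frac9{10}|r|-2\ell>|r|/2$, contrary to the choice of $u$.

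Hence $|u|<\ell$ and $|z|\le2\ell\le|r|/2$. By Lemma~\ref{period}, $z$ has no syllables from $H$, and all its syllables from $\langle b\rangle$ have the same exponent. Since both $u$ and $u^{-1}$ occur in $z$, it follows that $u=1$ or $u=a$. These two cases give (2) and (3), respectively.
\end{proof}

\begin{thm}[Homomorphisms between hulls]\label{hull}
Let $q$ and $q'$ be admissible primes, and let $G=G(H,q)$ and $G'=G(H,q')$.
\begin{enumerate}
\item The subgroup $H$ is malnormal in $G$, and $G/\ncl H\ne1$.
\item The center of $G$ is trivial.
\item For every homomorphism $\psi:G\to G'$, either $\psi(G)$ is conjugate into $H$, or $q=q'$ and $\psi$ is an inner automorphism.
\end{enumerate}
In particular, $G$ is complete and Hopfian.
\end{thm}

\begin{proof}
Apply Lemma~\ref{barbell} to an equation $x\cdot gyg^{-1}=1$ with $X=Y=H$, or with $X=Y=\langle a\rangle$. It shows that both $H$ and $\langle a\rangle$ are malnormal. A central element therefore lies in $\langle a\rangle$. It is not $a$, because $b\notin\langle a\rangle$. This proves (2). The quotient $G/\ncl H$ is the hull of the trivial group on the generators $h_1,\dots,h_k$, so it is nontrivial by (G). This proves (1).

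For (3), put $x=\psi(a)$ and $y=\psi(b)$, so that $x^2=y^3=(xy)^q=1$. If $x$ or $y$ is trivial, then both are, since $q$ is prime to $6$. Otherwise $x$ has order $2$ and $y$ has order $3$. By Lemma~\ref{torsion}, $x$ is conjugate into $H$ or $\langle a\rangle$, and $y$ is conjugate into $H$ or $\langle b\rangle$. By Lemma~\ref{barbell}, the pair $(x,y)$ is conjugate to a pair in $H$, or to $(a,b)$, or to $(a,b^{-1})$. In the last two cases $xy$ has order $q'$, so $q=q'$.

It remains to exclude $(a,b^{-1})$. In that case the word $w_0'$, obtained from $w_0$ by inverting every syllable $b^{\pm1}$, is trivial in $G$. By (G), $w_0'$ has a subword of length at least $90\ell$ in common with a relator. The signs of this subword include a run of $j$ minus signs followed by a run of $j+1$ minus signs, with their three separating plus signs. Such a pattern could only occur in some $r_i^{-1}$. But there the length of a run either drops by $1$ or rises by $M-1>1$ from one run to the next. This contradiction proves (3).

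Since $H\ne G$, part (3) shows that every surjective endomorphism of $G$ is inner.
\end{proof}

\section{The complexity of the co-Hopf property}

For a group $\Gamma$ and a set $\pi$ of primes, let $N_0=1$ and let $N_{t+1}$ be the subgroup generated by all $g$ such that $g^p\in N_t$ for some $p\in\pi$. Put
\[
\Gamma^\pi=\Gamma\Big/\bigcup_tN_t .
\]
The group $\Gamma^\pi$ has no element whose order lies in $\pi$. If $\Gamma$ itself has no such element, then $\Gamma^\pi=\Gamma$. From a finite presentation of $\Gamma$ and an enumeration of $\pi$, one can enumerate the words in $\bigcup_tN_t$, and so obtain a recursive presentation of $\Gamma^\pi$. This is a variant of the universal torsion-free quotient used in~\cite{Ch}.

\begin{proof}[Proof of Theorem~\ref{B}]
For an index $i$, let $H_i$ be the group that Proposition~\ref{higman} produces from $K(i)$. Let $q_i$ be the least prime admissible for its presentation, and put $G_i=G(H_i,q_i)$. Let $p_0<p_1<\cdots$ be the primes greater than $q_i$. Given also $e$, put
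\[
\pi_n=\{p_j: j\in W_e\text{ or }j\ge n\},\qquad
Z_j=\begin{cases}1&\text{if }j\in W_e,\\ \mathbb Z/p_j&\text{if }j\notin W_e,\end{cases}
\]
and form the free product
\[
K_{i,e}=\big(G_i^{\pi_0}*G_i^{\pi_1}*\cdots\big)*\big(Z_0*Z_1*\cdots\big).
\]
This group is recursively presented, uniformly in $i$ and $e$. That is, there is a total computable function $f$ with $K_{i,e}\cong K(f(i,e))$. By the recursion theorem with parameters~\cite{So}, there is a total computable function $i(e)$ with $W_{i(e)}=W_{f(i(e),e)}$ for all $e$.

Fix $e$, put $i=i(e)$, and drop the subscript $i$. We have computed a finite presentation of a group $G$ with subgroups
\begin{equation}\label{self}
K\le K\times L\le H<G,\qquad
K\cong\big(G^{\pi_0}*G^{\pi_1}*\cdots\big)*\big(Z_0*Z_1*\cdots\big).
\end{equation}
Assertion (1) of the theorem holds by Theorem~\ref{hull}.

We claim that
\begin{equation}\label{orders}
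G\text{ has an element of order }p_j\iff j\notin W_e .
\end{equation}
If $j\notin W_e$, then $Z_j$ supplies such an element. Conversely, an element of order $p_j>q$ is conjugate into $H$ by Lemma~\ref{torsion}. It is then conjugate into $K$, by (T1) and because $L$ is torsion-free, and hence into one of the free factors in~\eqref{self}. If $j\in W_e$, then $p_j$ belongs to every $\pi_n$ and $Z_j=1$, so no free factor has an element of order $p_j$. This proves~\eqref{orders}.

\medskip
\noindent\textbf{Case 1.} The set $W_e$ is cofinite.

Choose $n$ such that $W_e$ contains all $j\ge n$. Then $\pi_n=\{p_j:j\in W_e\}$, so $G^{\pi_n}=G$ by~\eqref{orders}. By~\eqref{self}, $G$ embeds in its proper subgroup $H$. Thus $G$ is not co-Hopfian.

\medskip
\noindent\textbf{Case 2.} The set $W_e$ is not cofinite.

Suppose that $\psi$ is an injective endomorphism of $G$ that is not inner. By Theorem~\ref{hull} we may assume that $\psi(G)\le H$. The group $\psi(G)$ is generated by the triangular pair $(\psi(a),\psi(b))$. By (T2) it is conjugate into $K\times L$, and hence into $K$. By Lemma~\ref{tree} it is conjugate into a free factor in~\eqref{self}. Since $G$ is not cyclic, this factor is some $G^{\pi_n}$.

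Choose $j\ge n$ with $j\notin W_e$. Then $G$ has an element of order $p_j$ by~\eqref{orders}, while $G^{\pi_n}$ has none. This contradicts the injectivity of $\psi$. Thus every injective endomorphism of $G$ is inner, and $G$ is co-Hopfian.

\medskip
This proves (2), so the co-Hopf property is $\Pi^0_3$-hard. Lemma~\ref{upper} completes the proof.
\end{proof}

\section{Amalgams of rigid hulls}

\begin{conv}
In this section $H$ is finitely presented and $C\ne1$ is a finitely generated subgroup of $H$. Let $q_1<q_2$ be the two least admissible primes, let $G_i=G(H,q_i)$, and let $\iota_i:H\to G_i$ be the inclusions. Identify $\iota_1(c)$ with $\iota_2(c)$ for $c\in C$, and put
\[
D=D(H,C)=G_1*_CG_2 .
\]
A finite presentation of $D$ is computable from the given data. Let $T$ be the Bass--Serre tree of $D$, and let $v_i$ be the vertex with stabilizer $G_i$. We say that $C$ is \emph{compressible} if $h^{-1}Ch\subsetneq C$ for some $h\in H$.
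\end{conv}

Since $C\ne1$ and $\iota_i(H)$ is malnormal in $G_i$, we have
\begin{equation}\label{mal}
g\in G_i\ \text{ and }\ g^{-1}Cg\subseteq C\quad\Longrightarrow\quad g\in\iota_i(H).
\end{equation}

The first lemma is the mechanism of~\cite{Hi,Me}.

\begin{lem}\label{meier}
If $C$ is compressible, then $D$ is not Hopfian.
\end{lem}

\begin{proof}
Let $h^{-1}Ch\subsetneq C$ and put $d=\iota_2(h)\iota_1(h)^{-1}$. For $c\in C$, the elements $\iota_1(h)^{-1}c\,\iota_1(h)$ and $\iota_2(h)^{-1}c\,\iota_2(h)$ both equal $h^{-1}ch\in C$. So $d$ centralizes $C$. There is therefore an endomorphism $\phi$ of $D$ that is the identity on $G_2$ and sends $g\in G_1$ to $dgd^{-1}$. Its image contains $G_2$ and $dG_1d^{-1}=\iota_2(h)G_1\iota_2(h)^{-1}$, so $\phi$ is surjective.

Choose $c\in C\setminus h^{-1}Ch$ and put $y=hch^{-1}\in H\setminus C$. Then $\iota_1(y)\ne\iota_2(y)$, but
\[
\phi(\iota_1(y))=\iota_2(h)\,c\,\iota_2(h)^{-1}=\iota_2(y)=\phi(\iota_2(y)).\qedhere
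\]
\end{proof}

\begin{prop}\label{onto}
Suppose that $C$ is not compressible, and let $\phi$ be a surjective endomorphism of $D$. Then $\phi$ is injective. After composition with an inner automorphism of $D$, it restricts to an inner automorphism of each of $G_1$ and $G_2$.
\end{prop}

\begin{proof}
The elements $a$, $b$ and $ab$ of $G_i$ have finite order. By Serre's lemma, each $\phi(G_i)$ is conjugate into $G_1$ or $G_2$.

Let $\bar G_i=G_i/\ncl{\iota_i(H)}$, which is nontrivial by Theorem~\ref{hull}(1). Since $C\le H$, there is a natural surjection $\rho:D\to\bar G_1*\bar G_2$. Suppose that one of the groups $\phi(G_i)$ is conjugate into $\iota_1(H)$ or $\iota_2(H)$. Then $\rho$ kills it, so $\rho\phi(D)$ lies in a conjugate of a single free factor. This contradicts surjectivity. Since $q_1\ne q_2$, Theorem~\ref{hull}(3) now gives $d_1,d_2\in D$ with
\[
\phi(g)=d_igd_i^{-1}\qquad(g\in G_i).
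\]

Thus $A_i=\phi(G_i)$ is the stabilizer of $d_iv_i$. The vertices $d_1v_1$ and $d_2v_2$ lie in different orbits. Let $\sigma$ be the segment joining them, and let $e_i$ be its edge at $d_iv_i$. The group $C_0=\phi(C)$ lies in $A_1\cap A_2$, so it fixes $\sigma$ pointwise.

The stabilizer of $e_i$ has the form $d_igCg^{-1}d_i^{-1}$ with $g\in G_i$, and it contains $C_0=d_iCd_i^{-1}$. Hence $g^{-1}Cg\subseteq C$. By~\eqref{mal} and our hypothesis, equality holds. So the stabilizer of $e_i$ is exactly $C_0$.

Let $g=g_1\cdots g_n$, where $n\ge1$ and the $g_j$ lie alternately in $A_1\setminus C_0$ and $A_2\setminus C_0$. Each $g_j$ fixes one endpoint of $\sigma$ and moves the edge of $\sigma$ at that endpoint. Therefore the segments
\[
\sigma,\ g_1\sigma,\ g_1g_2\sigma,\ \dots,\ g\sigma
\]
concatenate to a path in $T$ without backtracking. It follows that $g\sigma$ and $\sigma$ have no common edge, and in particular $g\ne1$. Since $\phi$ sends reduced words of the amalgam $D$ to products of this form, $\phi$ is injective.

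As $\phi$ is surjective, every element of $D\setminus C_0$ is such a product. Hence no element of $D$ carries one edge of $\sigma$ to a different edge of $\sigma$. But $D$ is transitive on the edges of $T$, so $\sigma$ is a single edge. After composing $\phi$ with an inner automorphism, we may assume that this edge is $[v_1,v_2]$. Then $d_i\in G_i$ for $i=1,2$.
\end{proof}

Lemma~\ref{meier} and Proposition~\ref{onto} together prove Theorem~\ref{D}.

\begin{cor}\label{out}
Suppose that $C$ is not compressible and has trivial center, and that its normalizer in $H$ is a direct product $C\times Q$. Then $D$ has trivial center and $\Out(D)\cong Q\times Q$.
\end{cor}

\begin{proof}
Since $C\ne G_i$, the group $G_i$ fixes only the vertex $v_i$. Its centralizer in $D$ is therefore the center of $G_i$, which is trivial. In particular $D$ has trivial center.

For $(y_1,y_2)\in Q\times Q$, let $\alpha(y_1,y_2)$ be the automorphism of $D$ that acts on $G_i$ as conjugation by $\iota_i(y_i)$. It is well defined because $Q$ centralizes $C$, and $\alpha$ is a homomorphism. If $\alpha(y_1,y_2)$ is conjugation by $d\in D$, then by the first paragraph $\iota_1(y_1)=d=\iota_2(y_2)$. This element lies in $G_1\cap G_2=C$, so $y_1=y_2=1$. Thus $\alpha$ embeds $Q\times Q$ in $\Out(D)$.

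Let $\phi$ be any automorphism of $D$. By Proposition~\ref{onto}, we may assume that it acts on $G_i$ as conjugation by some $d_i\in G_i$. Then
\[
d_1cd_1^{-1}=d_2cd_2^{-1}\in G_1\cap G_2=C\qquad(c\in C).
\]
By~\eqref{mal} and the hypotheses, $d_i=c_i\,\iota_i(y_i)$ with $c_i\in C$ and $y_i\in Q$. The displayed equation says that $c_1^{-1}c_2$ is central in $C$, so $c_1=c_2$. Hence $\phi$ differs from $\alpha(y_1,y_2)$ by an inner automorphism.
\end{proof}

\section{The complexity of the Hopf property and of outer automorphisms}

\begin{proof}[Proof of Theorem~\ref{A}]
Given $e$, consider the recursively presented group
\[
\langle y_0,y_1,\dots\mid y_n=1\quad(n\in W_e)\rangle .
\]
Embed it explicitly in a finitely presented group $B$ by Proposition~\ref{higman}. Thus $y_n=1$ in $B$ if and only if $n\in W_e$. Put $C=B*\langle x\mid x^2\rangle$ and
\[
\xi_n=x\,y_n\,x\,y_n^{-1}x .
\]
The element $\xi_n$ is a conjugate of $x$. So there is an endomorphism $\theta_n$ of $C$ that is the identity on $B$ and sends $x$ to $\xi_n$.

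If $n\in W_e$, then $\theta_n$ is the identity. If $n\notin W_e$, then $\xi_n$ is a reduced word that begins and ends with $x$. An alternating product of copies of $\xi_n$ and nontrivial elements of $B$ is then reduced as written, and the number of its syllables $x$ is a multiple of $3$. So in this case $\theta_n$ is injective and its image does not contain $x$.

All the $\theta_n$ are thus injective, and $C$ embeds in the multiple HNN extension
\[
K=\langle\, C,\ t_0,t_1,\dots\mid t_n^{-1}ct_n=\theta_n(c)\quad(c\in C,\ n\in\mathbb N)\,\rangle .
\]
An index for $K$ is computable from $e$. Let $K\times L\le H$ be given by Proposition~\ref{higman}, and put $D_e=D(H,C)$.

If some $n$ is not in $W_e$, then $t_n^{-1}Ct_n\subsetneq C$. By Theorem~\ref{D}, $D_e$ is not Hopfian.

If $W_e=\mathbb N$, then $C$ is a direct factor of $K$, and so it is normal in $K\times L$. Suppose that $h\in H$ and $h^{-1}Ch\subseteq C$. Applying (T3) to the involution $x$ gives $h\in K\times L$, and hence $h^{-1}Ch=C$. By Theorem~\ref{D}, $D_e$ is Hopfian.

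Thus $D_e$ is Hopfian if and only if $W_e=\mathbb N$. Together with Lemma~\ref{upper}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Given $e$, let
\[
Q_e=\langle y_0,y_1,\dots\mid y_n^2,\ [y_m,y_n]\ \ (m,n\in\mathbb N),\quad y_n\ \ (n\in W_e)\rangle
\cong\bigoplus_{n\notin W_e}\mathbb Z/2 .
\]
Apply Proposition~\ref{higman} to $K=S_3\times Q_e$, where $S_3$ is the symmetric group, and put $C=S_3\times L$. Then $C$ is finitely generated and has trivial center, and $K\times L=C\times Q_e$.

If $h\in H$ and $h^{-1}Ch\subseteq C$, then applying (T3) to an involution in $S_3$ gives $h\in C\times Q_e$. So $C$ is not compressible, and its normalizer in $H$ is $C\times Q_e$. By Corollary~\ref{out}, the group $D=D(H,C)$ has trivial center and $\Out(D)\cong Q_e\times Q_e$.

Hence $D$ is complete if and only if $W_e=\mathbb N$. Moreover, $\Out(D)$ is finite if and only if it is finitely generated, and this happens if and only if $W_e$ is cofinite. Lemma~\ref{upper} supplies the matching upper bounds.
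\end{proof}

\end{document}
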